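\documentclass{siamltex}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\E}{{\mathbb{E}\,}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}

\title{Optimal Tail Inequalities for Bounded Random Walks without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S_n=X_1+\cdots+X_n$ be a sum of independent random variables with $\E X_j=0$ and $|X_j|\le 1$, and let $W_n$ be the simple random walk. We show that
\[
\prob{S_n\ge x}\le \prob{W_m\ge x},\qquad x=1,2,\dots,
\]
where $m\in\{n-1,n\}$ has the parity of $x$. This exact bound was known for symmetric summands. Without symmetry it fails at every non-integer $x\in(0,n)$. We also show that if a sum of $n$ independent variables with values in $[0,1]$ has expectation $np$, then its tail at every integer $t\ge np+1$ is at most the binomial tail. This replaces the factor $e$ in an inequality of Bentkus by the optimal factor $1$.
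\end{abstract}

\section{Introduction}

Consider a sum $S_n=X_1+\cdots+X_n$ of independent random variables satisfying
\begin{equation}\label{cond}
|X_j|\le 1\quad\text{and}\quad \E X_j=0 .
\end{equation}
The basic example is the simple random walk $W_n$, whose steps are $\pm1$ with probability $1/2$ each.

Hoeffding \cite{H63} bounded $\prob{S_n\ge x}$ by $\exp\{-x^2/2n\}$ for $x>0$, and Talagrand \cite{T} inserted the factor of order $\sqrt n/x$ that such exponential bounds miss. Bentkus \cite{B01} found the optimal bound for martingales at integer $x$. It can be about twice the tail of $W_n$, so an exact result for independent summands needs an argument that does not apply to martingales.

Dzindzalieta, Ju\v{s}kevi\v{c}ius and \v{S}ileikis \cite{DJS} obtained such a result for \emph{symmetric} $X_j$. For every $x>0$ they proved that $\prob{S_n\ge x}\le\prob{W_m\ge x}$, where $m\in\{n-1,n\}$ has the parity of $\lceil x\rceil$. Our first theorem removes the assumption of symmetry.

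\begin{theorem}\label{thm1}
Under \eqref{cond}, for every integer $x\ge1$ we have
\begin{equation}\label{main}
\prob{S_n\ge x}\le
\begin{cases}
\prob{W_n\ge x} &\text{if } x+n\in2\Z,\\
\prob{W_{n-1}\ge x} &\text{if } x+n\in2\Z+1.
\end{cases}
\end{equation}
\end{theorem}

Equality holds for $S_n=W_n$ and $S_n=W_{n-1}$, respectively. The case $x=1$ says that $\prob{S_n\ge1}\le1/2$, so $S_n$ always has a median in $[-1,1]$.

The theorem covers every $x\in(0,n]$ at which the bound of \cite{DJS} is true without symmetry. Indeed, let $x\in(0,n)$ be a non-integer and let $m$ be as above. Take $m$ mean-zero summands with values $-1$ and $b$, and let the remaining one, if any, vanish. If $b<1$ is close to $1$, then $S_n\ge x$ as soon as $(m+\lceil x\rceil)/2$ summands equal $b$. Each does so with probability $1/(1+b)>1/2$, whence $\prob{S_n\ge x}>\prob{W_m\ge x}$.

Our second theorem allows arbitrary, unequal means, as in Hoeffding's Theorem~1 in \cite{H63}. Let $B_{n,p}$ be a binomial random variable and let
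\[
I_p(a,b)=\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\int_0^p s^{a-1}(1-s)^{b-1}\,ds .
\]
Recall that $I_p(k,n-k+1)=\prob{B_{n,p}\ge k}$ for $k=1,\dots,n$.

\begin{theorem}\label{thm2}
Let $Y_1,\dots,Y_n$ be independent random variables with values in $[0,1]$ and $\sum_j\E Y_j=np$. For every real $t$ with $np+1\le t\le n$ we have
\begin{equation}\label{beta}
\prob{Y_1+\cdots+Y_n\ge t}\le I_p(t,n-t+1).
\end{equation}
In particular, if $t$ is an integer, then $\prob{Y_1+\cdots+Y_n\ge t}\le\prob{B_{n,p}\ge t}$.
\end{theorem}

At integers the bound is attained. The constant $1$ in the condition $t\ge np+1$ cannot be lowered: for $n\ge2$, $t=1$ and $0<np<1$, a single Bernoulli summand of mean $np$ gives the probability $np>1-(1-p)^n$.

For integer $t$, Theorem \ref{thm2} was proved by Hoeffding \cite{H56} when all $Y_j$ take only the values $0$ and $1$. For general $Y_j$, Bentkus \cite[(1.1)]{B04} obtained the binomial bound with an additional factor $e$. He noted that for martingales this factor cannot be less than $2$, and that finding the precise constants under independence is considered very difficult. Dance \cite{D} settled the case $t=n-1$, and Meester \cite{M} treated two identically distributed summands.

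For summands bounded from one side only, the extremal problem was recently solved by Ling \cite{L}, who proved Samuels' conjecture. This followed the proof of Gaffke's conjecture \cite{G} by Vlassis and Thomas \cite{VT} and its application to Feige's inequality by Fu et al.\ \cite{F}. Under \eqref{cond} the extremal variables of that problem are not admissible once $x>1$.

We do not determine the exact supremum at non-integer thresholds. There \eqref{beta} is only an upper bound.

The main tool is a contour integral which serves as the tail probability of a sum of Bernoulli variables taken with fractional multiplicities. We show by induction that it dominates the tail of any sum of bounded independent variables (\S\ref{sec2}). Comparing such integrals along a path of steepest descent gives Theorem \ref{thm2}, and also Theorem \ref{thm1} when $x=1$ or $x+n$ is even (\S\ref{sec3}). The other parity is treated in \S\ref{sec4}. The theorem of Vlassis and Thomas is used only there, for $x\ge3$.

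\section{Comparison by induction on the number of summands}\label{sec2}

We begin with a standard reduction. The law $\nu$ of a bounded mean-zero variable $X\not\equiv0$ can be written as
\[
\nu=\nu(\{0\})\,\delta_0+\frac1{\E X^+}\iint_{\gamma,\beta>0}(\beta\delta_{-\gamma}+\gamma\delta_\beta)\,\nu(-d\gamma)\,\nu(d\beta).
\]
This is a mixture of mean-zero laws on at most two points. So it suffices to prove our theorems when each centred summand either vanishes or has the form
\begin{equation}\label{two}
\prob{X_j=\beta_j}=\frac{\gamma_j}{\gamma_j+\beta_j},\qquad
\prob{X_j=-\gamma_j}=\frac{\beta_j}{\gamma_j+\beta_j},\qquad \gamma_j,\beta_j>0 .
\end{equation}

Fix $h>0$. Let $\rho=\sum_j m_j\delta_{r_j}$ be a finite sum with $m_j>0$ and $0<r_j<h$, and put
\[
m=\sum_j m_j,\qquad \mu=\frac1h\sum_j m_jr_j .
\]
For real $k$ write $l=m-k$ and define
\begin{equation}\label{F}
F_k(u)=\frac{\prod_j(u-r_j)^{m_j}}{u^{l}(u-h)^{k}},\qquad u\in\C\setminus[0,h],
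\end{equation}
using the branch with $F_k(\infty)=1$. It is positive on $\R\setminus[0,h]$. We work in the upper half-plane $\HH$, where the arguments of $u$, $u-r_j$ and $u-h$ are taken in $(0,\pi)$. For $0<c<h$ let
\[
J_k(c)=\frac1{2\pi}\int_0^{2\pi}F_k(ce^{\ii\theta})\,d\theta=\frac1\pi\im\int_c^{-c}F_k(u)\,\frac{du}{u},
\]
the last integral being taken along a path in $\HH$.

To explain the definition, suppose that all $m_j=1$ and $k$ is an integer. Then $F_k(u)=\E(1-h/u)^{N-k}$, where $N$ is a sum of independent Bernoulli variables with means $r_j/h$. Hence $J_k(c)=\prob{N\ge k}$ for every $c$.

In general $J_k$ depends on $c$. The boundary value of $\arg F_k$ at a point $c$ which is not an atom is $\pi(\rho((c,h))-k)$, so
\begin{equation}\label{Jprime}
J_k'(c)=\frac{|F_k(c)|}{\pi c}\,\sin\pi\bigl(k-\rho((c,h))\bigr).
\end{equation}
Call $c\in(0,h)$ a \emph{$k$-quantile} of $\rho$ if
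\[
\rho((c,h))\le k\le\rho([c,h)),
\]
and a \emph{regular} one if both inequalities are strict. A regular quantile is an atom. For $0\le k\le m$ the $k$-quantiles form a nonempty interval, on which $J_k$ is constant by \eqref{Jprime}. Denote this constant by $K(\rho,k)$. Put $K(\rho,k)=1$ for $k<0$ and $K(\rho,k)=0$ for $k>m$. The mean value property at $\infty$ and at $0$ gives
\begin{equation}\label{ends}
K(\rho,0)=1,\qquad K(\rho,m)=\prod_j(r_j/h)^{m_j}.
\end{equation}

\begin{lemma}\label{window}
If $\rho((c,h))-1\le k\le\rho([c,h))+1$, then $K(\rho,k)\le J_k(c)$.
\end{lemma}

\begin{proof}
Suppose that $k<\rho((c,h))$. Move $c$ to the right until it reaches a $k$-quantile or, if $k<0$, the point $h$. On the way $-1\le k-\rho((c,h))<0$, so $J_k$ does not increase. If $k<0$, then $F_k$ is bounded near $h$, and $J_k(c)\to F_k(\infty)=1$ as $c\to h$.

If $k>\rho([c,h))$, move $c$ to the left until it reaches a $k$-quantile or, if $k>m$, the point $0$. Again $J_k$ does not increase. If $k>m$, then $F_k(u)\to0$ as $u\to0$, so $J_k(c)\to0$. In the remaining case $c$ is a $k$-quantile.
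\end{proof}

\begin{lemma}\label{step}
For $0<r<h$ and all real $k$,
\[
K(\rho+\delta_r,k)\ge\Bigl(1-\frac rh\Bigr)K(\rho,k)+\frac rh\,K(\rho,k-1).
\]
\end{lemma}

\begin{proof}
This is trivial unless $0\le k\le m+1$. The function \eqref{F} for $\rho+\delta_r$ is
\[
F_k(u)\,\frac{u-r}{u}=\Bigl(1-\frac rh\Bigr)F_k(u)+\frac rh\,F_{k-1}(u).
\]
Average this identity over $|u|=c$, where $c$ is a $k$-quantile of $\rho+\delta_r$. Since $\rho((c,h))\le k\le\rho([c,h))+1$, Lemma \ref{window} applies to both $k$ and $k-1$.
\end{proof}

The next lemma describes the path of steepest descent. Let $\varphi(u)=\arg\frac{u-h}{u}$ be the angle under which $[0,h]$ is seen from $u$.

\begin{lemma}\label{path}
Let $c$ be a regular $k$-quantile. There is a path $u(s)$, $0<s<1$, from $c$ to $\infty$ with $F_k(u(s))=s$. Its first part is the curve $\{u\in\HH:\arg F_k(u)=0\}$, along which $\varphi$ decreases. The rest lies on $(-\infty,0)$ if $k>\mu$, lies on $(h,\infty)$ if $k<\mu$, and is empty if $k=\mu$.

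Let $L$ be analytic in $\HH$ and across $\R\setminus[0,h]$, real on $(-\infty,0)$, and of at most logarithmic growth at $c$ and at $\infty$. Then
\begin{equation}\label{desc}
\im\int_c^{-c}F_k\,dL=-\int_0^1\im L(u(s))\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The map $z=\sigma+\ii\varphi=\log\frac{u-h}{u}$ sends $\HH$ onto the strip $0<\varphi<\pi$. It sends $(-\infty,0)$, $\infty$ and $(h,\infty)$ to the positive half-line, the origin and the negative half-line. With $p_j=r_j/h$ we have
\[
\log F_k=H(z):=\sum_j m_j\log(1-p_j+p_je^z)-kz .
\]
In the strip $\im H'=\sum_j m_j\im\bigl(p_je^z/(1-p_j+p_je^z)\bigr)>0$. So for fixed $\varphi$ the function $\sigma\mapsto\im H$ increases strictly from $-k\varphi<0$ to $l\varphi>0$. It has a single zero $\sigma(\varphi)$, which depends analytically on $\varphi$. Along this curve $H$ is real, and
\[
\frac{dH}{d\varphi}=-\frac{|H'|^2}{\im H'}<0 .
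\]

By regularity, the boundary value of $\arg F_k$ is positive on $(0,c)$ and negative on $(c,h)$. Hence, as $\varphi\to\pi$, the curve tends to $u=c$, where $F_k$ vanishes. As $\varphi\to0$ we have $\im H/\varphi\to H'(\sigma)$, so the curve tends to the minimum point $\sigma_0$ of the strictly convex function $H$ on $\R$. Since $H'(0)=\mu-k$, the sign of $\sigma_0$ is that of $k-\mu$. Continue from $\sigma_0$ to $0$ along the real line. On the whole path $F_k$ increases from $0$ to $1$, which gives the parametrization.

Integration by parts turns the left side of \eqref{desc} into $-\im\int_c^{-c}L\,dF_k$, since the boundary term vanishes at $c$ and is real at $-c$. By Cauchy's theorem we may integrate along $u(s)$ and then from $-\infty$ to $-c$. Small arcs around $c$ and large arcs contribute nothing in the limit, because $F_k$ has a zero of positive order at $c$ and $F_k'(u)=O(|u|^{-2})$ at $\infty$. On $(-\infty,-c)$ the integrand is real.
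\end{proof}

Taking $L=\log u-\ii\pi$, we see that in the regular case
\begin{equation}\label{le1}
K(\rho,k)=\int_0^1\Bigl(1-\frac{\arg u(s)}\pi\Bigr)ds\le1 .
\end{equation}

Lemma \ref{step} adds a summand whose two values are exactly $h$ apart. To add summands of different sizes we must let $h$ vary, and we do so keeping the variances fixed.

\begin{lemma}\label{flow}
Fix $r_1,\dots,r_n>0$, $v_1,\dots,v_n>0$ and $x\in\R$. For $h>\max r_j$ let
\[
\rho=\sum_j\frac{v_j}{r_j(h-r_j)}\,\delta_{r_j},\qquad k=\mu+\frac xh .
\]
Then $T(h)=K(\rho,k)$ is a non-decreasing function of $h$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{kl}
hk=x+\sum_j\frac{v_j}{h-r_j},\qquad hl=\sum_j\frac{v_j}{r_j}-x ,
\end{equation}
so the sign of $l$ does not depend on $h$. If $l<0$, then $T=0$. If $l=0$, the claim follows from \eqref{ends}, because $\log(h/r)/(h-r)$ decreases in $h$.

Let $l>0$. For an atom $c$ the quantity
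\[
h\bigl(k-\rho((c,h))\bigr)=x+\sum_{r_j\le c}\frac{v_j}{h-r_j}-\sum_{r_j>c}\frac{v_j}{r_j}
\]
is strictly decreasing in $h$. So, on the interval where $k>0$, there is a regular $k$-quantile $c$ for all but finitely many $h$, and it is locally constant. At an exceptional $h$ the atoms used on the two sides are both quantiles. Thus $T$ is continuous on this interval, and $T\le1$ by \eqref{le1}. Beyond the interval $T=1$. It remains to show that $\partial_hJ_k(c)\ge0$ when $c$ is regular.

Comparing residues and using \eqref{kl}, we find
\[
\frac{F_k'(u)}{F_k(u)}=-\frac1{u(u-h)}\Bigl(x+\sum_j\frac{v_j}{u-r_j}\Bigr).
\]
Therefore $G=\partial_h\log F_k$ satisfies
\[
G'(u)=\frac{F_k'(u)}{(u-h)F_k(u)},\qquad G(u)=O(|u|^{-2})\quad(u\to\infty).
\]
It is real on $\R\setminus[0,h]$ and has a logarithmic singularity at $c$. With $L(u)=\int_\infty^uG(w)\,dw/w$, formula \eqref{desc} gives
\[
\pi\,\partial_hJ_k(c)=\im\int_c^{-c}F_k\,dL=-\int_0^1\im L(u(s))\,ds .
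\]
Along the path $dG=ds/(s(u(s)-h))$, so an integration by parts yields
\[
-L(u(s))=\int_s^1\frac{\log u(s)-\log u(s')}{u(s')-h}\,\frac{ds'}{s'} .
\]
It is thus enough to check that
\begin{equation}\label{geom}
\im\frac{\log u-\log w}{w-h}\ge0\qquad\text{for } u=u(s),\ w=u(s'),\ s<s'.
\end{equation}

If $w<0$ or $w>h$, this follows from $0\le\arg u\le\pi$. Otherwise put $\varphi=\varphi(w)$. As $\varphi(u)\ge\varphi$, the point $u$ lies in the circular segment with chord $[0,h]$ whose arc passes through $w$. In polar coordinates this arc is
\[
R=h\,\frac{\sin(\theta+\varphi)}{\sin\varphi},\qquad 0<\theta<\pi-\varphi .
\]
Put $\alpha=\arg w+\varphi=\arg(w-h)\in(0,\pi)$. The concavity of $\log\sin$ gives
\[
\log|u|-\log|w|\le(\arg u-\arg w)\cot\alpha ,
\]
which is \eqref{geom}.
\end{proof}

As in \cite{DJS}, the induction conditions on the largest summand.

\begin{proposition}\label{comp}
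Let $X_1,\dots,X_n$ be independent variables of the form \eqref{two}, let $h\ge\max_j(\gamma_j+\beta_j)$, and put
\[
\rho=\sum_j\frac{\beta_j}{h-\gamma_j}\,\delta_{\gamma_j}.
\]
Then $\prob{S_n\ge x}\le K(\rho,\mu+x/h)$ for all real $x$.
\end{proposition}

\begin{proof}
For $n=0$ and any $h>0$, both sides equal $1$ if $x\le0$ and $0$ otherwise. Let $n\ge1$ and let $\gamma_n+\beta_n$ be the largest of the numbers $\gamma_j+\beta_j$. By Lemma \ref{flow} with $r_j=\gamma_j$ and $v_j=\gamma_j\beta_j$, we may assume that $h=\gamma_n+\beta_n$. Then $\rho=\rho'+\delta_{\gamma_n}$, where $\rho'$ corresponds to $S_{n-1}$. With $k=\mu+x/h$, the induction hypothesis gives
\begin{align*}
\prob{S_n\ge x}&=\Bigl(1-\frac{\gamma_n}h\Bigr)\prob{S_{n-1}\ge x+\gamma_n}+\frac{\gamma_n}h\,\prob{S_{n-1}\ge x-\beta_n}\\
&\le\Bigl(1-\frac{\gamma_n}h\Bigr)K(\rho',k)+\frac{\gamma_n}h\,K(\rho',k-1).
\end{align*}
Now apply Lemma \ref{step}.
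\end{proof}

\section{Proofs based on the descent path}\label{sec3}

From now on $h=1$. We first evaluate $K$ when $\rho$ has a single atom.

\begin{lemma}\label{single}
If $k>1$, $l>0$ and $0<p<1$, then $K((k+l)\delta_p,k)=I_p(k,l+1)$.
\end{lemma}

\begin{proof}
Denote the left side by $f(p)$; it equals $J_k(p)$. Since $F_k$ vanishes at the endpoint $p$, differentiation gives
\[
f'(p)=-\frac{k+l}\pi\,\im\int_p^{-p}\frac{(u-p)^{k+l-1}}{u^{l+1}(u-1)^k}\,du .
\]
The imaginary part does not depend on where the path ends on the negative axis. The substitution $u=pw/(1-p+pw)$ therefore shows that $f'(p)=Cp^{k-1}(1-p)^l$, with $C$ independent of $p$.

On the circle $|u|=p$ we have $F_k=O(p^k)$ as $p\to0$, so $f(0+)=0$. On the same circle $|u-p|\le|u-1|$, so $|F_k|\le(2/p)^l$. By bounded convergence $f(1-)$ is the mean of $(1-1/u)^l$ over the unit circle, which is $1$.
\end{proof}

\begin{lemma}\label{average}
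Let $a,b>0$ satisfy $a\ge\mu$ and $b\ge m-\mu$, and let $1\le x\le b$. Then
\[
K(\rho,\mu+x)\le I_p(a+x,b-x+1),\qquad p=\frac a{a+b}.
\]
\end{lemma}

\begin{proof}
If $\mu+x>m$, the left side vanishes. Otherwise there is an atom $c$ with
\[
\rho((c,1))\le\mu+x-1<\rho([c,1)).
\]
By Lemma \ref{window} it suffices to prove the bound for $J_{\mu+x}(c)$. By continuity we may increase first $b$ and then $x$ slightly, and so assume that $x<b$ and that the first inequality above is strict.

Add to $\rho$ the mass $a-\mu$ at $1$ and the mass $b-m+\mu$ at $0$, and set $k=a+x$, $l=b-x$. The function \eqref{F} formed from these data is the original $F_{\mu+x}$. The enlarged measure, again written $\sum m_j\delta_{r_j}$, satisfies
\begin{equation}\label{moments}
\sum_jm_j(r_j-p)=0,\qquad \sum_jm_j(1-r_j)=b\ge l+1 .
\end{equation}
For $0\le\theta\le1$, move every atom $r$, including $c$, to $p+\theta(r-p)$. This preserves \eqref{moments}. Let $f(\theta)$ be the resulting value of $J_k(c)$. The function $f$ is continuous, $f(1)$ is the quantity to be bounded, and $f(0)=I_p(k,l+1)$ by Lemma \ref{single}. We show that $f'\le0$ on $(0,1)$.

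Fix $\theta\in(0,1)$, and let $r_j$ and $c$ now denote the moved points. They lie in $(0,1)$, and $c$ is a regular $(k-1)$-quantile. The motion of the endpoint $c$ contributes nothing to $f'$, because $F_k$ has a zero of positive order there. Since $F_k/u=F_{k-1}/(u-1)$, we get
\[
\pi\theta f'(\theta)=-\im\int_c^{-c}F_k\sum_j\frac{m_j(r_j-p)}{u-r_j}\,\frac{du}u=-\im\int_c^{-c}F_{k-1}\,dL,
\]
where
\[
L(u)=\sum_jm_j\,\frac{r_j-p}{1-r_j}\,\log\frac{u-1}{u-r_j}.
\]
This function is real on $\R\setminus[0,1]$. By Lemma \ref{path}, applied to $k-1$, it is enough to show that $\im L(u)\le0$ whenever $u\in\HH$ and $\arg F_{k-1}(u)=0$.

Fix such a point $u$, and for $0\le r<1$ let
\[
A(r)=\frac1{1-r}\arg\frac{u-1}{u-r}=\frac1{1-r}\int_r^1P(w)\,dw,\qquad P(w)=\frac{\im u}{|u-w|^2}.
\]
Then $\im L(u)=\sum_jm_j(r_j-p)A(r_j)$. The equation $\arg F_{k-1}(u)=0$ reads $\sum_jm_j(1-r_j)A(r_j)=(l+1)A(0)$. By \eqref{moments},
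\begin{equation}\label{constraint}
\sum_jm_j(1-r_j)\bigl(A(r_j)-A(0)\bigr)\le0 .
\end{equation}

The function $P$ is unimodal. So, for every $\lambda$, the function $r\mapsto\int_r^1(P-\lambda)$ increases, decreases and increases again, where some of these stages may be absent. As it vanishes at $1$, the set $\{A>\lambda\}$ is an interval. In other words, $A(r)\ge\min\{A(r'),A(r'')\}$ whenever $r'\le r\le r''$.

If $A(p)<A(0)$, it follows that $A\ge A(p)$ on $[0,p]$ and $A\le A(p)$ on $[p,1)$. Then
\[
\im L(u)=\sum_jm_j(r_j-p)\bigl(A(r_j)-A(p)\bigr)\le0 .
\]
If $A(p)\ge A(0)$, let $r^*$ be the largest point of $[p,\max r_j]$ with $A(r^*)\ge A(0)$. Then $A(r_j)-A(0)$ is non-negative for $r_j\le r^*$ and negative for $r_j>r^*$. As $(r-p)/(1-r)$ increases in $r$,
\begin{align*}
\im L(u)&=\sum_jm_j(r_j-p)\bigl(A(r_j)-A(0)\bigr)\\
&\le\frac{r^*-p}{1-r^*}\sum_jm_j(1-r_j)\bigl(A(r_j)-A(0)\bigr),
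\end{align*}
which is non-positive by \eqref{constraint}.
\end{proof}

Proposition \ref{comp} and Lemma \ref{average} combine into the following bound.

\begin{corollary}\label{cor}
Let $X_1,\dots,X_n$ be independent variables of the form \eqref{two} with $\gamma_j+\beta_j\le1$. If
\[
a\ge\sum_j\frac{\gamma_j\beta_j}{1-\gamma_j},\qquad b\ge\sum_j\beta_j,\qquad 1\le x\le b,
\]
then $\prob{S_n\ge x}\le I_{a/(a+b)}(a+x,b-x+1)$. The first condition holds in particular if $a\ge\sum_j\gamma_j$.
\end{corollary}

\medskip
{\em Proof of Theorem \ref{thm2}}. We may assume that the variables $X_j=Y_j-\E Y_j$ which do not vanish have the form \eqref{two}, with $\gamma_j\le\E Y_j$ and $\beta_j\le1-\E Y_j$. If all of them vanish, there is nothing to prove. Otherwise apply Corollary \ref{cor} with $a=np$, $b=n(1-p)$ and $x=t-np$. \qquad\endproof

\medskip
{\em Proof of Theorem \ref{thm1} for $x\ge2$ and $x+n$ even}. We may assume that $x\le n$. Apply Theorem \ref{thm2} to $Y_j=(1+X_j)/2$ with $p=1/2$ and $t=(n+x)/2$. \qquad\endproof

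\medskip
{\em Proof of Theorem \ref{thm1} for $x=1$}. For both parities the right side of \eqref{main} is $1/2$. Discard the vanishing summands and apply Proposition \ref{comp} to the variables $X_j/2$ with $h=1$. It gives $\prob{S_n\ge1}\le K(\rho,\mu+\frac12)$, where all atoms of $\rho$ satisfy $r_j\le1/2$.

Choose the atom $c$ with $\rho((c,1))\le\mu<\rho([c,1))$. By Lemma \ref{window} and continuity, it suffices to prove that $J_{k+1/2}(c)\le1/2$ for $k=\mu+\eps$ and small $\eps>0$. For such $k$ the point $c$ is a regular $k$-quantile. We have
\[
F_{k+1/2}\,\frac{du}u=F_k\,dL,\qquad L(u)=2\log\bigl(\sqrt u+\sqrt{u-1}\bigr)-\ii\pi .
\]
Here $-\pi\le\im L\le0$ and $\cosh L=1-2u$. Hence $\im L\ge-\pi/2$ whenever $\re u\le1/2$. By \eqref{desc} it remains to show that the path of Lemma \ref{path} lies in this half-plane.

Its real part lies on the negative axis, since $k>\mu$. In the coordinate $z=\sigma+\ii\varphi$ the half-plane is $\sigma\ge0$. For $r\le1/2$ and $0<\varphi<\pi$,
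\[
\arg(1-r+re^{\ii\varphi})=\frac\varphi2-\arctan\Bigl((1-2r)\tan\frac\varphi2\Bigr)\le r\varphi ,
\]
by the concavity of $\arctan$ on $[0,\infty)$. Thus $\im H(\ii\varphi)\le(\mu-k)\varphi<0$. Since $\im H$ increases with $\sigma$, we obtain $\sigma(\varphi)>0$. \qquad\endproof

\section{Extension to the opposite parity}\label{sec4}

It remains to prove Theorem \ref{thm1} when $x+n$ is odd and $2\le x<n$. We treat $x=2$ and $x\ge3$ separately.

\medskip
{\em Proof of Theorem \ref{thm1} for $x=2$ and $n=2N+1$}. The bound to be proved is
\[
Q:=\prob{W_{2N}\ge2}=I_{1/2}(N+1,N)=\frac{1-\omega_N}2,\qquad \omega_N=4^{-N}\binom{2N}N .
\]
If some $X_j$ vanishes, it follows from the even case. So let all $X_j$ have the form \eqref{two} with $\gamma_j,\beta_j\le1$. Put $e_j=1-\gamma_j$ and $p_j=\prob{X_j=\beta_j}$, and suppose that $e_1=\max_je_j$. Corollary \ref{cor}, applied to $X_j/2$, gives
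\begin{equation}\label{ab}
\prob{S_n\ge2}\le I_{a/(a+b)}(a+1,b)
\quad\text{if}\quad 2a\ge\sum_j\frac{\gamma_j\beta_j}{2-\gamma_j},\quad 2b\ge\sum_j\beta_j,\quad b\ge1 .
\end{equation}
We distinguish five cases. In each we assume that the earlier ones do not apply.

Case (i): $\sum_j\beta_j\le2N$. Since $\gamma_j/(2-\gamma_j)\le1$, we may take $a=b=N$ in \eqref{ab}.

Case (ii): $\sum_{j\ge2}e_j\ge1$. Then
\[
\sum_j\Bigl(1-\frac{\gamma_j\beta_j}{2-\gamma_j}\Bigr)\ge\sum_j\frac{2e_j}{1+e_j}\ge\frac2{1+e_1}\sum_je_j\ge2 ,
\]
so we may take $a=N-\frac12$ and $b=N+\frac12$. The resulting beta distribution is symmetric, and \eqref{ab} becomes
\[
\prob{S_n\ge2}\le\frac12-\frac1{\pi\omega_N}\int_0^{1/(2N)}(1-s^2)^{N-1/2}\,ds
\le\frac12-\frac1{2\pi N\omega_N}\Bigl(1-\frac1{12N}\Bigr).
\]
In the last step we used $(1-s^2)^{N-1/2}\ge1-Ns^2$. The sequence $(N+\frac14)\omega_N^2$ increases to $1/\pi$. Hence $\pi N\omega_N^2\le1-\frac1{4N+1}\le1-\frac1{12N}$, and the bound is at most $Q$.

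In the remaining cases $\theta:=\sum_j\beta_j-2N$ lies in $(0,1]$, and $\sum_{j\ge2}e_j<1$. Let $\Lambda=\{j:X_j=-\gamma_j\}$. Since $\beta_j\le1$, the event $S_n\ge2$ implies
\begin{equation}\label{lows}
2|\Lambda|\le2N-1+\sum_{j\in\Lambda}e_j .
\end{equation}

Case (iii): $\sum_je_j<1$. By \eqref{lows}, $S_n\ge2$ requires at least $N+2$ positive summands. Put $d_j=1-\beta_j$, so that $\sum_jd_j<1$ and $p_j\le1/(2-d_j)$. Consider independent trials with success probabilities $1/(2-d_j)$. Replacing a pair $(d,d')$ by $(d+d',0)$ stochastically increases the number of successes, because
\[
\frac1{(2-d)(2-d')}\le\frac1{2(2-d-d')},\qquad
\frac{(1-d)(1-d')}{(2-d)(2-d')}\ge\frac{1-d-d'}{2(2-d-d')}.
\]
Repeating this, we find that the number of positive summands is stochastically at most $1+B_{2N,1/2}$. Thus $\prob{S_n\ge2}\le\prob{B_{2N,1/2}\ge N+1}=Q$.

Case (iv): $\sum_jp_j\le N$. Whether or not $1\in\Lambda$, inequality \eqref{lows} gives $|\Lambda\setminus\{1\}|\le N-1$. So at least $N+1$ of the variables $X_2,\dots,X_n$ must be positive. Their expected number is at most $N$, and Theorem \ref{thm2} bounds the probability by $Q$.

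Case (v): $\sum_je_j\ge1$ and $\sum_jp_j>N$. We change the weights, as is done with dual feasible functions in bin packing \cite{FS}. Put $w_j=\gamma_j+\beta_j$, note that $\theta\le\beta_j<w_j\le2$, and let
\[
Y_j=y_j\,\mathbb I\{j\in\Lambda\},\qquad y_j=\frac{w_j-\theta}{2-\theta}\in(0,1].
\]
Since $S_n=2N+\theta-\sum_{j\in\Lambda}w_j$, the event $S_n\ge2$ implies $\sum_jY_j\le N-1$. This is clear if $|\Lambda|\le N-1$, and otherwise
\[
\sum_{j\in\Lambda}(w_j-\theta)\le2(N-1)+\theta-N\theta=(N-1)(2-\theta).
\]
As $\sum_j\gamma_j\le2N$, we have $\sum_jy_j\le2N$. Moreover,
\[
b:=\sum_j\E Y_j=\frac{\sum_j\beta_j-\theta\sum_j(1-p_j)}{2-\theta}\ge\frac{2N+\theta-\theta(N+1)}{2-\theta}=N .
\]
Apply Corollary \ref{cor} to the variables $\E Y_j-Y_j$, with this $b$, with $a=2N-b$, and at the threshold $b-N+1\ge1$. It gives
\[
\prob{S_n\ge2}\le I_{a/(2N)}(N+1,N)\le Q. \qquad\endproof
\]

For $x\ge3$ we use the following result. Let $E_0,E_1,\dots$ be independent standard exponential variables, and put
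\[
\kappa(y)=\prob{y_1E_1+\cdots+y_nE_n\le E_0},\qquad y\in\R^n .
\]

\begin{theorem}[Vlassis and Thomas {\cite[Theorem 1]{VT}}]\label{VT}
If $X_1,\dots,X_n$ are independent, $X_j\ge-1$ and $\E X_j\le0$, then $\prob{\kappa(X_1,\dots,X_n)\le\alpha}\le\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

Following the scheme of \cite{F}, we maximize $\kappa$ over the outcomes in question. The upper bound on the summands leads to a different extremal problem. We solve it by a variational argument, in the spirit of the work of Sz\'ekely and Bakirov \cite{SB} on Gaussian quadratic forms.

\begin{lemma}\label{vertex}
Let $3\le x\le n$, and let $y$ maximize $\kappa$ over $\{y\in[-1,1]^n:\sum_jy_j=x\}$. Then at most one coordinate of $y$ lies in $(-1,1)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $a$ be the smallest coordinate in $(-1,1)$, and let $b\ge a$ be another coordinate in this interval. If all $y_j$ are positive, then $\kappa=\prod_j(1+y_j)^{-1}$, which increases when $a$ and $b$ are moved apart. So either $a\le0$ or some coordinate of $y$ equals $-1$.

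Put $y_0=-1$ and $Z=\sum_{j=0}^ny_jE_j$. At least three $y_j$ are positive, so the characteristic function $\psi(\xi)=\prod_{j=0}^n(1-\ii y_j\xi)^{-1}$ of $Z$ is $O(\xi^{-4})$. Define
\[
\phi(s)=\frac1{2\pi}\int_\R\frac{\psi(\xi)\,d\xi}{1-\ii s\xi},\qquad
D(s,t)=\frac1{2\pi}\int_\R\frac{\ii\xi\,\psi(\xi)\,d\xi}{(1-\ii s\xi)(1-\ii t\xi)} .
\]
Then $\phi(s)-\phi(t)=(s-t)D(s,t)$. Also, $\phi(s)>0$ is the density of $Z+sE_{n+1}$ at $0$, and $D(s,t)=-f_{s,t}'(0)$, where $f_{s,t}$ is the density of $Z+sE_{n+1}+tE_{n+2}$. The latter is positive and log-concave.

We claim that
\begin{equation}\label{mono}
D(s,t)/f_{s,t}(0)\ \text{ is non-increasing in $s$ and in $t$.}
\end{equation}
If $f$ is a log-concave density and $V\ge0$, then $\E f'(-V)\ge(f'(0)/f(0))\,\E f(-V)$. So adding an independent non-negative variable does not decrease the logarithmic derivative at $0$, and likewise subtracting one does not increase it. For $0\le s<s'$, the variable $s'E_0$ is distributed as $sE_0+V$ with an independent $V\ge0$, which is zero with probability $s/s'$ and otherwise exponential with mean $s'$. Together with the mirror statement for negative coefficients, this proves \eqref{mono}.

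Differentiating the inversion formula for $\kappa=\prob{Z\le0}$ gives $\partial\kappa/\partial y_j=-\phi(y_j)$. By maximality, $\phi$ takes the same value at all coordinates in $(-1,1)$. Hence $D(a,y_j)=0$ for $y_j\in(-1,1)\setminus\{a\}$. If $b=a$, the second derivative of $\kappa$ in the direction moving these two coordinates apart is $-2D(a,a)$, and it must be non-positive. In either case $D(a,b)\ge0$, so \eqref{mono} gives
\[
D(a,a)\ge0,\qquad D(a,-1)\ge0 .
\]
If $y_j=-1$ for some $j\ge1$, then raising $y_j$ and lowering $a$ cannot increase $\kappa$. This gives $\phi(-1)\ge\phi(a)$, that is, $D(a,-1)\le0$, and then $D(a,a)=0$ by \eqref{mono}. Otherwise $a\le0$. So $a(a-1)D(a,a)\ge0$ in both situations. Putting $y_{n+1}=a$, we conclude that
\begin{equation}\label{signs}
y_j(y_j-1)D(a,y_j)\ge0,\qquad j=0,1,\dots,n+1 .
\end{equation}

On the other hand, the derivatives of $\psi(\xi)$ and of $\xi\psi(\xi)/(1-\ii a\xi)$ have integral zero over $\R$. The first fact says that $\sum_{j=0}^ny_j\phi(y_j)=0$. As $\sum_{j=0}^ny_j=x-1$, the two facts can be written as
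\[
\sum_{j=0}^{n+1}y_j(y_j-a)D(a,y_j)=-(x-1)\phi(a),\qquad
\sum_{j=0}^{n+1}y_jD(a,y_j)=-\phi(a).
\]
Subtracting $1-a$ times the second identity from the first, we obtain
\[
\sum_{j=0}^{n+1}y_j(y_j-1)D(a,y_j)=-(x-2+a)\phi(a)<0 .
\]
This contradicts \eqref{signs}.
\end{proof}

{\em Proof of Theorem \ref{thm1} for $x\ge3$ and $x+n$ odd}. Let $y$ be a maximizer as in Lemma \ref{vertex}. By parity, $y$ has one zero coordinate, $k=(n-1+x)/2$ coordinates equal to $1$, and $n-1-k$ coordinates equal to $-1$. Therefore
\[
\kappa(y)=\prob{E_1+\cdots+E_k\le E_{k+1}+\cdots+E_n}=I_{1/2}(k,n-k)=\prob{W_{n-1}\ge x}.
\]
The function $\kappa$ is non-increasing in each coordinate. So $S_n\ge x$ implies $\kappa(X_1,\dots,X_n)\le\kappa(y)$, and Theorem \ref{VT} with $\alpha=\kappa(y)$ completes the proof. \qquad\endproof

\end{document}
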